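# Exact Level Ordering and Circulation Plateaus of a Rotating Bose Gas with Attractive Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ attractive bosons on a rotating ring without a mean-field approximation. For the contact interaction, and for any attraction whose Fourier coefficients decrease with momentum transfer, we prove a strict ordering of the lowest levels of given angular momentum at every $N$ and every coupling. The ordering rules out persistent currents and, for even $N$, gives a plateau at half a quantum of circulation. The Hess–Fairbank plateau shrinks strictly with the coupling and obeys an explicit upper bound. For long-range attraction we prove a matching lower bound. For the lowest-harmonic attraction the yrast line is convex, so that the angular momentum rises in unit steps.

---

A superfluid cooled in a slowly turning container ends up at rest [1]. This Hess–Fairbank effect appears as a plateau in the ground-state angular momentum (AM) as a function of the rotation frequency $\omega$. Ueda and Leggett [2] asked how much of the plateau survives for attractive bosons on a thin torus. In the Hartree–Fock approximation they found a half-width $(1-\gamma)\omega_{\rm c}$, where $\omega_{\rm c}$ is the critical frequency and $\gamma$ is the dimensionless attraction. Gross–Pitaevskii and Bogoliubov theory, supported by numerical diagonalization, later replaced $1-\gamma$ by $\sqrt{1-2\gamma}$ [3,4]. The same threshold governs a sharp one-body inequality on the magnetic ring [5].

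For the many-body problem there are numerical solutions of the Bethe equations [6], and the string hypothesis gives $N$ plateaus per period when the bound state is much smaller than the ring [7]. The absence of persistent currents has been argued from mean-field theory and special cases [8]. These results rest on an approximation, a limit, or a computation at particular parameters. In this Letter we prove statements about the exact eigenstates for every $N\ge2$ and every strength of attraction.

Let the bosons have mass $M$ and angles $\theta_j$ on a ring of radius $R$. We measure energy in units of $\hbar\omega_{\rm c}$, with $\omega_{\rm c}=\hbar/2MR^2$, and put $k_j=-i\partial/\partial\theta_j$ and $\nu=\omega/\omega_{\rm c}$. Up to a constant, the Hamiltonian in the rotating frame is $H-\nu L$, where $L=\sum_jk_j$ and

$$
H=K-W,\qquad K=\sum_jk_j^2,\qquad W=\sum_{i<j}\sum_{q\in\mathbb Z}v_q\,e^{iq(\theta_i-\theta_j)}.\tag{1}
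$$

We assume $v_{-q}=v_q$ and $v\equiv v_1\ge v_2\ge\dots\ge0$, with $v>0$. Since $v_0$ only shifts the energy, we set $v_0=v$. The contact interaction of Ref. [2] is the case $v_q=v$ for all $q$, with $\gamma=Nv$. We also write $\gamma_*=(N-1)v$.

Let $E_L$ be the lowest energy of $H$ at AM $L$ (the yrast line). The nonrotating state is the unique ground state precisely when $|\nu|<w$, where

$$
w=\min_{L\ge1}\frac{E_L-E_0}{L}.\tag{2}
$$

Our results are as follows.

**1.** For every integer $n$,

$$
E_{L'}-nL'<E_L-nL\quad\text{whenever}\quad|L'-nN/2|<|L-nN/2|.\tag{3}
$$

For $n=0$, the energy increases strictly with $|L|$, so there is no local minimum that could support a persistent current [9]. For $n=1$ and even $N$, the ground state has exactly $L=N/2$ on an open interval around $\omega_{\rm c}$. For odd $N$ it steps at $\omega_{\rm c}$ from a plateau at $(N-1)/2$ to one at $(N+1)/2$.

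**2.** Each gap $E_L-E_0$ is nonincreasing in every $v_q$ and in $N$. If $W$ is replaced by $\lambda W$, then $w$ decreases continuously and strictly from $1$ to $1/N$ as $\lambda$ goes from $0$ to $\infty$. Thus, for each $1/N<|\nu|<1$, the Hess–Fairbank effect is complete if and only if $\lambda$ lies below a single critical value.

**3.** The half-width satisfies

$$
w^2\le1-2\gamma_*+16v\,(1/w-1).\tag{4}
$$

If, in addition, $qv_q$ is nonincreasing for $q\ge1$ and $\gamma_*<1/2$, then

$$
\sqrt{1-2\gamma_*}\;\le\;w\;\le\;\sqrt{1-2\gamma_*}+\frac{8v}{1-2\gamma_*}.\tag{5}
$$

**4.** If $v_q=0$ for $|q|\ge2$, then $E_{L+1}+E_{L-1}\ge2E_L$ for all $L$. The inequality is strict except possibly on a discrete set of values of $v$. Outside that set, every integer $L$ has its own plateau.

Results 1 and 2 and the bound (4) include the contact interaction. The lower bound in (5) and result 4 do not, and we have not been able to extend them to it.

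*Ground state at fixed angular momentum.*—We work in the plane-wave basis $|k_1,\dots,k_N\rangle$, at first without imposing Bose symmetry. Let $f(r)$ be the amplitude of a pair as a function of its relative AM $r$, with all other AM variables fixed. The Schwarz inequality gives

$$
\sum_r\sum_{|q|>Q}v_q|f(r+q)f(r)|\le2v\sum_r|f(r)|\sum_{|r'|>Q/2}|f(r')|\le\frac{Cv}{\sqrt Q}\sum_r(1+r^2)|f(r)|^2.
$$

Hence $W$ is infinitesimally form-bounded with respect to $K$. The Hamiltonians with $W$ truncated to $|q|\le Q$ converge to $H$ in the norm-resolvent sense, and we use this truncation whenever a bounded $W$ is needed.

All matrix elements of $W$ in this basis are nonnegative. With $K_n=K-nL$, the Dyson series

$$
e^{-t(K_n-\lambda W)}=\sum_{m\ge0}\lambda^mU_m(t)\tag{6}
$$

therefore has nonnegative terms, and it holds element by element by monotone convergence in $Q$. Transfers with $|q|=1$ connect all basis states with the same $L$. By the Perron–Frobenius theorem [10], each sector has a nondegenerate ground state $\psi_L$ with strictly positive amplitudes. This state is permutation symmetric, so $E_L$ is also the bosonic ground-state energy.

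Nondegeneracy makes $E_L$ analytic in $\lambda>0$ [10]. First-order perturbation theory in the bosonic sector gives

$$
E_L=L-\lambda v\left[\tfrac12N(N-1)+L(N-L)\right]+O(\lambda^2),\qquad0\le L\le N.\tag{7}
$$

The maps $k_j\to-k_j$ and $k_j\to k_j+1$ give

$$
E_{-L}=E_L,\qquad E_{L+N}=E_L+2L+N.\tag{8}
$$

*Log-concavity of a single diagram.*—We call a nonnegative sequence log-concave if $a_k^2\ge a_{k-1}a_{k+1}$ and no zero lies between two nonzero terms.

Consider a finite directed graph in which no edge joins a vertex to itself, with two marked vertices $s$ and $t$. Give each edge $e$ a finitely supported log-concave weight $a_e(k)$, $k\in\mathbb Z$. Define

$$
A(L)=\sum_{\{k_e\}}\prod_ea_e(k_e),\tag{9}
$$

where the sum runs over integer flows that are conserved at every unmarked vertex and have net outflow $L$ at $s$. Then *$A(L)$ is log-concave.*

This follows from the theory of Brändén and Huh [11], by the argument used for contingency tables [12] and Kostant's partition function [13]. A homogeneous polynomial $\sum p_\alpha x^\alpha$ is called denormalized Lorentzian if $\sum p_\alpha x^\alpha/\alpha!$ is Lorentzian. We need only three properties of this class, all stated in Sec. 4 of Ref. [12]:

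(a) The polynomial $\sum_ka_kx^ky^{d-k}$ belongs to it if and only if $a_k$ is log-concave.

(b) It is closed under products.

(c) It is closed under taking the coefficient of a power of one variable.

Choose $\Lambda$ so that all weights vanish for $|k|>\Lambda$. Attach a variable $x_u$ to each vertex, and let $e$ run from $e^-$ to $e^+$. By (a) and (b), the polynomial

$$
\prod_e\sum_ka_e(k)\,x_{e^-}^{\Lambda+k}\,x_{e^+}^{\Lambda-k}
$$

belongs to the class. The exponent of $x_u$ is $\Lambda d_u$ plus the net outflow at $u$, where $d_u$ is the degree of $u$. Taking the coefficient of $x_u^{\Lambda d_u}$ at each unmarked vertex leaves $\sum_LA(L)\,x_s^{\Lambda d_s+L}x_t^{\Lambda d_t-L}$. Properties (c) and (a) prove the claim.

*Ordering of the levels.*—A sum of log-concave sequences need not be log-concave. However, a symmetric log-concave sequence is nondecreasing toward its center, and this property does survive summation when the center is common to all terms.

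By (8) it suffices to take $n=0$ or $1$. Because $v_q$ is nonincreasing in $|q|$,

$$
W=\sum_{i<j}\ \sum_{Q\in\{1,2,\dots,\infty\}}\mu_Q\sum_{|q|\le Q}e^{iq(\theta_i-\theta_j)},\tag{10}
$$

with $\mu_Q=v_Q-v_{Q+1}\ge0$ and $\mu_\infty=\lim_qv_q\ge0$.

Let $\chi$ be the vector with amplitudes $\exp[-\sum_j(k_j^2-nk_j)]$, and let $\langle Y\rangle_L$ denote $\langle\chi|Y|\chi\rangle$ restricted to the sector $L$. Take for $Y$ any finite product of the operators $U_m(t)$, and insert (10). Then $\langle Y\rangle_L$ is a superposition of amplitudes (9), with nonnegative coefficients that do not depend on $L$.

Each graph consists of $N$ particle lines from $s$ to $t$, joined by one rung for each collision. A line segment of duration $\sigma$ has weight $e^{-\sigma(k^2-nk)}$. A rung has weight $1$ for $|q|\le Q$ and $0$ otherwise. We temporarily cut off all weights symmetrically, about $k=n/2$ on lines and about $q=0$ on rungs, so that they have finite support. All of them are log-concave, and hence so is $A(L)$.

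The substitution $k\to n-k$ on lines and $q\to-q$ on rungs preserves the weights and the conservation laws. Therefore $A(L)=A(nN-L)$, and $A$ is nondecreasing toward $nN/2$. Removing the cutoff by monotone convergence and summing over graphs, we obtain

$$
\langle Y\rangle_{L'}\ge\langle Y\rangle_L\quad\text{if}\quad|L'-nN/2|\le|L-nN/2|.\tag{11}
$$

This inequality extends to nonnegative combinations of such products, in particular to $Y=e^{-\tau(K_n-W)}$. Since $\chi$ overlaps every $\psi_L$, the limit $\tau\to\infty$ gives (3) with $\le$ in place of $<$.

To prove strictness, let $L'$ be adjacent to $L$ and closer to $nN/2$, and suppose that $E_L-nL=E_{L'}-nL'\equiv\mathcal E$. Put $P_T=e^{-T(K_n-W-\mathcal E)}$. As $T\to\infty$, this operator tends to the ground-state projector in each of the two sectors. Applying (11) to $Y=P_T[U_m(t)P_T]^p$ and letting $T\to\infty$ gives

$$
\langle\chi|\psi_{L'}\rangle^2\,u_m(L')^p\ge\langle\chi|\psi_L\rangle^2\,u_m(L)^p,\qquad u_m(L)\equiv\langle\psi_L|U_m(t)|\psi_L\rangle.
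$$

Since $p$ is arbitrary, $u_m(L')\ge u_m(L)$ for every $m$. But $\sum_mu_m=e^{-t\mathcal E}$ in both sectors, so equality holds for every $m$.

By (6), the expectation values of $e^{-t(K_n-\lambda W)}$ in $\psi_L$ and $\psi_{L'}$ then agree for all $t>0$ and $0<\lambda<1$. Both vectors are positive, so they overlap the ground states at coupling $\lambda$. Letting $t\to\infty$ shows that the two levels are degenerate for all these $\lambda$.

This is impossible for small $\lambda$. At $\lambda=0$ the slopes $E_{L+1}-E_L$ are odd integers, equal to $1$ only for $0\le L<N$. A degeneracy thus requires $n=1$ and $0\le L,L'\le N$, and there it is lifted at first order by (7). This proves result 1.

*Shrinking of the plateau.*—Here we use Ginibre's inequality [14]. Consider finitely many angles with weight $\exp[\sum_aJ_a\cos(m_a\cdot\theta)]$, where $J_a\ge0$ and the $m_a$ are integer vectors. Then $\langle\cos(m\cdot\theta)\rangle$ is nondecreasing in each $J_a$ for every integer vector $m$. Related inequalities for Schrödinger operators were obtained by Miyao [15].

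Define

$$
G_L(\tau)=\frac{\langle e^{iL\theta_1}|e^{-\tau H}|e^{iL\theta_1}\rangle}{\langle1|e^{-\tau H}|1\rangle}.
$$

Since every plane wave overlaps the ground state of its sector, $-\tau^{-1}\ln G_L\to E_L-E_0$. We truncate $W$, apply the Trotter formula, and use

$$
e^{-\sigma k^2}=\lim_{p\to\infty}\left[I_k(\beta)/I_0(\beta)\right]^p,\qquad\beta=p/2\sigma,
$$

where $I_k$ is the modified Bessel function. Each factor on the right is the convolution with a normalized kernel $e^{\beta\cos(\theta-\theta')}$.

Thus $G_L$ is a limit of averages $\langle\cos L[\theta_1(\tau)-\theta_1(0)]\rangle$ of Ginibre's type, and it is nondecreasing in each $v_q$. Adding an uncoupled particle leaves $G_L$ unchanged, and switching on its couplings cannot lower $G_L$. Therefore $E_L-E_0$ is nonincreasing in each $v_q$ and in $N$.

For $\psi$ in the sector $L$, split the gradient into its components along and perpendicular to $(1,\dots,1)$. This gives $|\nabla\psi|^2\ge L^2|\psi|^2/N+|\nabla|\psi||^2$. Since $|\psi|$ has zero AM and the same interaction energy,

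$$
E_L-E_0\ge L^2/N.\tag{12}
$$

For $0<L<N$ the gap equals $L$ at $\lambda=0$. It is analytic, nonincreasing and, by (7), nonconstant in $\lambda$. It therefore decreases strictly. By (12), the minimum in (2) is attained in this range of $L$. Hence $w$ is continuous and strictly decreasing, with $1/N<w<1$ for $\lambda>0$. Its limit at large $\lambda$ is found below.

*Width of the plateau.*—Let $z_j=e^{i\theta_j}$ and $\rho=\sum_jz_j$. Since $\rho$ commutes with $W$,

$$
J\equiv[H,\rho]=\sum_jz_j(2k_j+1).
$$

Put $M_q=\sum_{j\ne l}z_j^qz_l^{1-q}$, so that $M_1=(N-1)\rho$. For truncated $W$ the eigenfunctions are smooth, and

$$
-[W,J]=2\sum_jz_j(-i\partial_jW)=2\sum_{q\ge1}qv_q(M_{q+1}-M_q).
$$

Consequently,

$$
[H,J]=\sum_jz_j(2k_j+1)^2-2\gamma_*\rho+2\sum_{q\ge2}\left[(q-1)v_{q-1}-qv_q\right]M_q.\tag{13}
$$

Suppose that $qv_q$ is nonincreasing, a property preserved by truncation. Take the matrix element of (13) between $\psi_{L+1}$ and $\psi_L$. The left side is $(E_{L+1}-E_L)^2X$, where $X=\langle\psi_{L+1}|\rho|\psi_L\rangle>0$. Both states have positive amplitudes and $(2k_j+1)^2\ge1$. The first term on the right is therefore at least $X$, and the last is nonnegative. Removing the truncation, we find

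$$
(E_{L+1}-E_L)^2\ge1-2\gamma_*.\tag{14}
$$

By result 1 these slopes are positive for $L\ge0$. Summing them gives the lower bound in (5). The argument is akin to the use of Ward identities to bound critical temperatures by their mean-field values [16].

The hypothesis on $qv_q$ holds for the logarithmic attraction $v_q\propto1/|q|$. It also holds for the periodized exponential $e^{-|\theta|/\xi}$ with $\xi^2\ge1/2$, for which $v_q\propto(1+\xi^2q^2)^{-1}$.

We next prove the upper bound, now without that hypothesis. By the monotonicity in $v_q$, we have $w\le\Delta$, where $\Delta>0$ is the gap $E_1-E_0$ of the model with the same $v$ and with $v_q=0$ for $|q|\ge2$. Up to a constant, this model has

$$
H=K-v(\rho^\dagger\rho-N).
$$

We estimate $\Delta$ by the method of sum rules [17]. In its ground state $\psi_0$, define $m_p=\langle\rho^\dagger(H-E_0)^p\rho\rangle$ and $S=m_0$. Since $\rho\psi_0$ lies in the sector $L=1$,

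$$
\Delta S\le m_1,\qquad\Delta^2m_1\le m_3.
$$

Reflection symmetry gives $2m_1=\langle[\rho^\dagger,J]\rangle=2N$ and $2m_3=\langle[J^\dagger,[H,J]]\rangle$. The required commutators are

$$
\Big[J^\dagger,\sum_jz_j(2k_j+1)^2\Big]=24K+2N,\qquad[J^\dagger,\rho]=2N,
$$

$$
[J^\dagger,M_2]=4(\rho^\dagger\rho-N)-2\sum_{j\ne l}z_j^2z_l^{-2}.
$$

The last sum has a nonnegative expectation value because $\psi_0$ has positive amplitudes. The constant trial function shows that $\langle K\rangle\le v(S-N)$. Equation (13) therefore yields

$$
m_3\le N(1-2\gamma_*)+12\langle K\rangle+4v(S-N)\le N(1-2\gamma_*)+16v(S-N).
$$

With $S\le N/\Delta$, this is (4) with $\Delta$ in place of $w$. Since $x^2-16v/x$ increases with $x>0$ and $w\le\Delta$, inequality (4) follows.

For $\gamma_*<1/2$, put $w_0=\sqrt{1-2\gamma_*}$. If $w>w_0$, then (4) gives $2w_0(w-w_0)\le16v/w_0$, which is the upper bound in (5). It holds for the contact interaction as well. In the remaining cases (4) gives

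$$
w\le(16v)^{1/3}\quad(\gamma_*=\tfrac12),\qquad w\le\frac{16v}{2\gamma_*-1}\quad(\gamma_*>\tfrac12).\tag{15}
$$

Thus the plateau predicted in Ref. [2] for $1/2\le\gamma<1$ closes as $N\to\infty$. The power $N^{-1/3}$ at the threshold is the one expected from finite-size scaling [18]; the bounds (15) have explicit constants and hold at each $N$.

Finally, for a product trial state built from a normalized orbital $u$, the variational principle gives

$$
S-N\ge N(N-1)\left|\int e^{i\theta}|u|^2d\theta\right|^2-\frac Nv\int|u'|^2d\theta.
$$

Letting $v\to\infty$ and then concentrating $u$ shows that $S\to N^2$. Hence $w\le N/S\to1/N$, which completes results 2 and 3.

*Complete staircase.*—Now let $v_q=0$ for $|q|\ge2$. This model has the same matrix elements as the contact interaction among states built from two adjacent AM values, which are the states used to compute the circulation curve in Ref. [2]. Here the whole propagator is a limit of single diagrams. Define

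$$
B_\epsilon=\prod_{i<j}\left(1+\epsilon vz_iz_j^{-1}\right)\left(1+\epsilon vz_jz_i^{-1}\right).
$$

Dropping the constant term of $W$, we have $B_\epsilon=e^{\epsilon W}+O(\epsilon^2)$ in operator norm. The Trotter formula then gives $(e^{-\epsilon K}B_\epsilon)^m\to e^{-\tau H}$ for $\epsilon=\tau/m$ and $m\to\infty$.

Each factor of $B_\epsilon$ is a rung with the log-concave weight $(1,\epsilon v)$ on $q=0,1$. Taking $n=0$ in $\chi$, we see that $\langle(e^{-\epsilon K}B_\epsilon)^m\rangle_L$ is one amplitude of the form (9), once the cutoff on the lines is removed. Passing to the limit,

$$
\langle e^{-\tau H}\rangle_L^2\ge\langle e^{-\tau H}\rangle_{L-1}\langle e^{-\tau H}\rangle_{L+1}.
$$

Letting $\tau\to\infty$ proves that $E_L$ is convex. Jiang [19] recently used Lorentzian polynomials in a similar way to prove concavity of the spectral radii of token graphs.

By (8), the second difference of $E_L$ has period $N$. At $L=0$ it equals $2(E_1-E_0)>0$. For $0<L<N$ it is analytic in $v$ and equals $2v+O(v^2)$ by (7), so its zeros are isolated. Away from them, $L$ is the unique ground-state AM throughout

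$$
E_L-E_{L-1}<\nu<E_{L+1}-E_L.
$$

This proves result 4.

*Torus of finite thickness.*—The monotonicity of the yrast line does not require a thin ring. Take any bounded axisymmetric container with hard walls that stays away from the axis. Let the pair potential be $-\int e^{-\alpha|\mathbf r-\mathbf r'|^2}d\mu(\alpha)$, with $\mu$ a finite positive measure.

In cylindrical coordinates $(r,\theta,y)$, the angular Fourier coefficients of the attraction are

$$
\int e^{-\alpha[r^2+r'^2+(y-y')^2]}\,I_q(2\alpha rr')\,d\mu(\alpha).
$$

They are nonnegative and nonincreasing in $|q|$, so (10) applies at fixed transverse positions. Use the Feynman–Kac formula for the transverse motion. For fixed transverse paths, a line segment has weight $\exp(-k^2\int dt/r^2)$, which is even and log-concave. The proof of (11) with $n=0$ thus applies path by path, with $\chi$ constant in the transverse coordinates.

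Each sector has a nonnegative ground state, which remains a ground state after symmetrization and which overlaps $\chi$. Averaging over paths and letting $\tau\to\infty$ therefore gives $E_{L+1}\ge E_L$ for all $L\ge0$.

In summary, at every particle number and coupling, the attractive gas on a ring has a strictly increasing yrast line and a Hess–Fairbank plateau that shrinks monotonically to the half-width $\omega_{\rm c}/N$. For even $N$ it also has a plateau at half a quantum of circulation. For long-range attraction, the Hess–Fairbank plateau keeps a nonzero width as $N\to\infty$ at fixed $\gamma$ if and only if $\gamma<1/2$, and (5) determines that width to order $1/N$. For the contact interaction, the finite-$N$ lower bound in (5) and the convexity of $E_L$ remain unproved here.

## References

[1] G. B. Hess and W. M. Fairbank, Phys. Rev. Lett. **19**, 216 (1967).

[2] M. Ueda and A. J. Leggett, Phys. Rev. Lett. **83**, 1489 (1999).

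[3] R. Kanamoto, H. Saito, and M. Ueda, Phys. Rev. A **68**, 043619 (2003).

[4] G. M. Kavoulakis, Phys. Rev. A **69**, 023613 (2004).

[5] J. Dolbeault, M. J. Esteban, A. Laptev, and M. Loss, J. Math. Phys. **59**, 051504 (2018).

[6] K. Sakmann, A. I. Streltsov, O. E. Alon, and L. S. Cederbaum, Phys. Rev. A **72**, 033613 (2005); A. G. Sykes, P. D. Drummond, and M. J. Davis, Phys. Rev. A **76**, 063620 (2007).

[7] P. Naldesi *et al.*, SciPost Phys. **12**, 138 (2022); see also M. Massaro and A. del Campo, arXiv:2611.31370.

[8] N. K. Wilkin, J. M. F. Gunn, and R. A. Smith, Phys. Rev. Lett. **80**, 2265 (1998); G. M. Kavoulakis, A. D. Jackson, and G. Baym, arXiv:cond-mat/0405658; K. Kärkkäinen *et al.*, arXiv:0709.0405.

[9] F. Bloch, Phys. Rev. A **7**, 2187 (1973).

[10] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic, New York, 1978), Secs. XII.2 and XIII.12.

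[11] P. Brändén and J. Huh, Ann. of Math. **192**, 821 (2020).

[12] P. Brändén, J. Leake, and I. Pak, arXiv:2008.05907.

[13] J. Huh, J. P. Matherne, K. Mészáros, and A. St. Dizier, arXiv:1906.09633.

[14] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[15] T. Miyao, arXiv:1608.00648.

[16] M. Aizenman and B. Simon, Commun. Math. Phys. **77**, 137 (1980).

[17] O. Bohigas, A. M. Lane, and J. Martorell, Phys. Rep. **51**, 267 (1979).

[18] R. Botet, R. Jullien, and P. Pfeuty, Phys. Rev. Lett. **49**, 478 (1982).

[19] W. Jiang, arXiv:2609.25037.
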